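\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\deff}{d_{\mathrm{eff}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cov}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Dimension-Free Location Estimation via Removal of Gaussian Hints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of an unknown shift of a known distribution on $\R^d$ with covariance $\Sigma$. Let $\I_r$ be the Fisher information of the distribution after Gaussian smoothing at radius $r$, and let $\kappa=\|\Sigma\|/r^2$. Gupta, Lee and Price approach the error of $\cN(0,\I_r^{-1}/n)$ once $n\gtrsim\kappa^2(d+\log\frac1\delta)$, where $\delta$ is the failure probability. We show that in Euclidean norm the dimension plays no role. For every $\alpha>0$, a sample of size $O(\kappa^{1+\alpha}\log\frac2\delta)$ attains the Gaussian tail bound, with its constants, up to a factor arbitrarily close to $1$. The exponent of $\kappa$ cannot be lowered below $1$. For general quadratic losses a dimension-free theorem is false: a single coordinate can require $\Omega(\log d/\log\log d)$ samples. Our main tool is an inequality showing that extra samples can replace a direct Gaussian observation of the shift, in any dimension.
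\end{abstract}

\section{Introduction}

In location estimation we see $X_i=\lambda+Y_i$ for $i=1,\dots,n$, where the $Y_i$ are i.i.d.\ from a known distribution $f$ on $\R^d$, and we want to recover $\lambda$. For fixed $f$ and $n\to\infty$, the best estimators have covariance about $\I^{-1}/n$, where $\I$ is the Fisher information of $f$. This can be far smaller than the covariance $\Sigma/n$ of the sample mean. The convergence is not uniform in $f$, however. Fine features of $f$ contribute to $\I$, but an estimator cannot use them until it has roughly located them.

Gupta, Lee, Price and Valiant~\cite{GLPV22} obtained uniform guarantees in one dimension by competing with the \emph{smoothed} Fisher information $\I_r$, that of $f*\cN(0,r^2I)$. Gupta, Lee and Price~\cite{GLP23} extended this to $\R^d$. Fix $0<r^2\le\|\Sigma\|$ and a positive semidefinite matrix $M$, and write
\[
\kappa=\frac{\|\Sigma\|}{r^2},\qquad L=\log\frac2\delta,\qquad A=M^{1/2}\I_r^{-1}M^{1/2},\qquad \deff(A)=\frac{\Tr A}{\|A\|}.
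\]
Their main theorem gives, with probability $1-\delta$,
\begin{equation}\label{eq:glp}
|\hat\lambda-\lambda|_M\le(1+\eta)\sqrt{\frac{\Tr A}n}+5\sqrt{\frac{\|A\|\log\frac4\delta}n}
\quad\text{if}\quad n\gtrsim_\eta\kappa^2\Big(L+\deff(A)+\frac{\deff(\Sigma)^2}{\deff(A)}\Big).
\end{equation}
(The formal version has $4(1+\eta)$ in place of $5$.) For isotropic $f$ this asks for $\kappa^2(d+L)$ samples.

\paragraph{Why the dimension appears.}
The estimator behind \eqref{eq:glp} linearizes the smoothed score around an initial estimate that lies within distance $r$ of $\lambda$. When $n\ll d$ we cannot count on having one, since even the target error $\sqrt{\Tr(\I_r^{-1})/n}$ is at least $r\sqrt{d/n}$. It is therefore unclear whether the smoothed Fisher information means anything when there are fewer samples than dimensions.

\paragraph{Our results.}
We show that it does. Throughout, $f$ is an arbitrary distribution with finite covariance.

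\begin{theorem}[Dimension-free location estimation]\label{thm:main}
For all $\alpha,\eta\in(0,1]$ there is $C=C(\alpha,\eta)$ such that the following holds for every $d$, $f$, $0<r^2\le\|\Sigma\|$ and $\delta\in(0,1)$. If
\[
n\ge C\,\kappa^{1+\alpha}\log\tfrac2\delta,
\]
then there is an estimator that for every $\lambda$ satisfies, with probability at least $1-\delta$,
\[
|\hat\lambda-\lambda|\le(1+\eta)\left(\sqrt{\frac{\Tr\I_r^{-1}}n}+\sqrt{\frac{2\|\I_r^{-1}\|\log\frac2\delta}n}\right).
\]
\end{theorem}

Compared with \eqref{eq:glp}, the dimension terms are gone, $\kappa^2$ becomes $\kappa^{1+\alpha}$, and the deviation term has the Gaussian constant $\sqrt2$. In terms of the smoothing radius, $r/\sqrt{\|\Sigma\|}$ may be of order $(L/n)^{1/(2+2\alpha)}$ in every dimension, where \eqref{eq:glp} needs $((d+L)/n)^{1/4}$ for isotropic $f$. A change of variables extends the theorem to any $M\succ0$, with $\kappa$ multiplied by the condition number of $M$. This covers the Mahalanobis norm $M=\I_r$, whose condition number is at most $2\kappa$.

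For the mean squared error, the classical Pitman estimator already suffices. This gives a dimension-free rate, relative to $\I_r$, in the convergence theorem of Port and Stone~\cite{PS74}.

\begin{theorem}[Pitman estimator]\label{thm:mse}
For every $\alpha\in(0,1]$ there are $c,C>0$ such that, for every $d$, $f$ and $0<r^2\le\|\Sigma\|$, if $n\ge C\kappa^{1+\alpha}$ then the Pitman estimator satisfies
$\E|\hat\lambda-\lambda|^2\le(1+Cn^{-c})\Tr(\I_r^{-1})/n$.
\end{theorem}

For arbitrary $M$ we reduce the dependence on the dimension to nearly its square root.

\begin{theorem}[General quadratic losses]\label{thm:general}
For all $\alpha,\eta\in(0,1]$ there is $C=C(\alpha,\eta)$ such that, for every $d,f,r,\delta$ as above and every $M\succeq0$, if
\[
n\ge C\Big(\kappa+\sqrt{\kappa\,\deff(\Sigma)/L}\Big)^{1+\alpha}L,
\]
then some estimator has $|\hat\lambda-\lambda|_M\le(1+\eta)\big(\sqrt{\Tr A/n}+\sqrt{2\|A\|L/n}\big)$ with probability at least $1-\delta$, for every $\lambda$.
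\end{theorem}

Already for $\alpha=1$ the requirement is $O_\eta(\kappa^2L+\kappa\deff(\Sigma))$, so this contains \eqref{eq:glp} for every $M$. One might hope to delete the dimension here as well. That is impossible.

\begin{theorem}[Lower bounds]\label{thm:lower}\leavevmode
\begin{enumerate}
\item[(a)] Let $F\ge1$, let $r$ be sufficiently small in terms of $F$, and let $\delta\le0.01$. There is an $f$ on $\R$ with variance in $[0.1,1]$ such that, from $n=\lfloor L/(16F^2r^2)\rfloor$ samples, every estimator has error at least $\frac F{13}\sqrt{L/(n\I_r)}$ with probability more than $\delta$, for some $\lambda$.
\item[(b)] Let $r$ be below an absolute constant. For every $n\ge2$ there is an $f$ in dimension $d=n^{2n}+1$, with $\frac34\le\|\Sigma\|\le2$ and $\|\I_r^{-1}\|\le2r^2$, such that every estimator from $n$ samples misses the first coordinate by at least $0.05/\sqrt n$ with probability at least $0.05$, for some $\lambda$.
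\end{enumerate}
\end{theorem}

By (a), the threshold in Theorem~\ref{thm:main} is optimal up to the factor $\kappa^\alpha$. By (b), even for constant $\kappa$ and $\delta$, a rank-one $M$ can force $n=\Omega(\log d/\log\log d)$. Our results concern sample complexity only. Unlike the estimator of~\cite{GLP23}, ours involve high-dimensional integrals that we do not know how to compute efficiently.

The main step is a comparison between samples and Gaussian observations. A \emph{hint of precision $T$} is an observation from $\cN(\lambda,I/T)$, independent of the samples. Let $v_n(T)$ be the least mean squared error of a translation equivariant estimator that gets $n$ samples and such a hint. Thus $v_n(0)$ is the error with no hint.

\begin{theorem}[Hint removal]\label{thm:hint}
There is an absolute constant $C$ such that, if $\|\Sigma\|\le1$ and $n\ge m\ge K\ge16$, then
\[
v_{n+m}(0)\le v_n\big(m/K^{3/2}\big)+\frac{C}{K^{1/3}}\,v_m(0)+\frac{CK^3\Tr\Sigma}{m^2}.
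\]
\end{theorem}

The mean of $m$ samples has smaller covariance than this hint. But when $m\ll d$ it can be far from Gaussian, so it cannot simply be substituted for the hint.

\subsection{Notation}\label{sec:notation}
We write $|x|$ for the Euclidean norm, $|x|_M=|M^{1/2}x|$, $\|\cdot\|$ for the operator norm, and $\|V\|_{L^2}=(\E|V|^2)^{1/2}$. The letter $G$ always denotes a fresh standard Gaussian vector. In the upper bounds we normalize $\E Y=0$ and $\|\Sigma\|=1$, so $r^2=1/\kappa$; Section~\ref{sec:hint} uses only $\|\Sigma\|\le1$.

Let $\psi_u$ and $\I[u]$ be the score and Fisher information of $W=Y+\sqrt u\,G$, so that $\I_r=\I[r^2]$. The score grows at most linearly, $\I[u]$ is non-increasing in $u$, and
\begin{equation}\label{eq:fisher}
\psi_u(W)=-\E[G\mid W]/\sqrt u,\qquad uI\preceq\I[u]^{-1}\preceq\Sigma+uI.
\end{equation}
In particular $\Tr\Sigma\le d\le\kappa\Tr\I_r^{-1}$.

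We realize all hints together as $Z_T=\lambda+B_T/T$, for a Brownian motion $B$. Given $Z_T$, the earlier hints carry no further information. A hint can be split, using auxiliary randomness, into independent hints whose precisions sum to $T$. Let $\F_T$ be generated by the \emph{residuals} $X_i-X_1$ and by $Z_\tau-X_1=-Y_1+B_\tau/\tau$ for $0<\tau\le T$. The \emph{Pitman estimator} is $X_1-\E[Y_1\mid\F_T]$, and its error is $g_T=Y_1-\E[Y_1\mid\F_T]$. If $\varepsilon$ is the error of any equivariant estimator, then $\varepsilon-Y_1$ is $\F_T$-measurable, so
\begin{equation}\label{eq:pitman}
g_T=\varepsilon-\E[\varepsilon\mid\F_T].
\end{equation}
Hence the Pitman estimator is unbiased, has the smallest covariance among equivariant estimators, randomized or not, and $v_n(T)=\E|g_T|^2$. This is a minimum mean squared error (MMSE) in a Gaussian channel with side information. It is non-increasing in $n$ and $T$, and continuous at $T=0$~\cite{GSV05}.

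A vector $V$ is \emph{$s$-subgaussian} if $\E e^{\ip{\theta,V}}\le e^{s|\theta|^2/2}$ for all $\theta$. Conditional expectations of $V$ are then $s$-subgaussian, and $V$ minus such a conditional expectation is $4s$-subgaussian.

\section{Related work}

The closest work is~\cite{GLP23}, whose smoothed one-step estimator is the starting point of Lemma~\ref{lem:step}. In one dimension, \cite{GLPV22,GLP23} need only the interquartile range and not a variance; we do not pursue that here. Also in one dimension, \cite{GLP23b} treats unknown symmetric distributions, and \cite{CV25,WG26} compare location estimation with two-point testing rates. The estimator of Pitman~\cite{Pit39} was shown to be asymptotically efficient for fixed $f$ and $d$ in~\cite{PS74}. Kagan, Yu, Barron and Madiman~\cite{KYBM12} proved finite-sample monotonicity and superadditivity inequalities for its variance.

For mean estimation with only a covariance bound, Lugosi and Mendelson~\cite{LM19} achieve the subgaussian rate up to constants with no lower bound on $n$ in terms of $d$. Theorem~\ref{thm:main} is an analogue with $\I_r^{-1}$ in place of $\Sigma$. Sharp constants for that problem are studied in~\cite{CG17,LV22,GHP24}.

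We borrow several techniques. The filtration $\F_T$ is a stochastic localization~\cite{Eld13}, and we analyze it with the I-MMSE relation~\cite{GSV05} and the standard device of a posterior replica. Bounding the conditional mean of a subgaussian variable by mutual information is as in~\cite{RZ16}. Cancelling polynomial terms by products of independent estimators is a known bias reduction method~\cite{ZLZ21,KL23}. Lemma~\ref{lem:poisson} builds on the Poisson product estimator used in exact simulation~\cite{BPRF06}. Lemma~\ref{lem:conc} follows the PAC-Bayesian argument of Catoni and Giulini~\cite{CG17}.

\section{High-dimensional location estimation}

We outline the argument here. The complete analysis is in Appendix~\ref{app:upper}.

\paragraph{Estimating with a hint.}
Suppose we had a hint of precision somewhat larger than $1/r^2$. It may be at distance far more than $r$ from $\lambda$. But its error is exactly Gaussian, so it can serve as part of the smoothing noise. The error of a Newton step from the hint then has an explicit Hermite expansion, whose nonlinear terms we cancel recursively. The result (Proposition~\ref{prop:hinted}) is an estimator whose error is an average of i.i.d.\ scores plus a remainder of much smaller covariance.

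\paragraph{Doing without the hint.}
Theorem~\ref{thm:hint} removes the hint at a small cost in mean squared error. This proves Theorem~\ref{thm:mse}. It controls only the trace of the covariance, which is enough for Theorem~\ref{thm:main} when $d\gg\kappa L$. When $d\lesssim\kappa L$ we need control in every direction. In that range we can simulate the hint, as far as first and second moments are concerned, from a Poisson number of samples (Lemma~\ref{lem:poisson}). The same simulation proves Theorem~\ref{thm:general}.

\paragraph{High probability.}
We run the estimator on $O(L)$ blocks and combine the results with a clipping threshold so high that it affects only the remainders. The constants in the final bound then come from the average of the scores alone.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 1} Global estimator

\textbf{Input:} $f$, $r$, $M$, $\delta$, a small accuracy parameter $\eps$, and $n$ samples.
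\begin{enumerate}
\item Form $N=\lceil L/\eps^3\rceil$ blocks of $k=\lfloor(1-2\eps)n/N\rfloor$ samples.
\item If $M=I$ and $d\ge6\kappa L/\eps^2$, add Gaussian noise of the variance $u\in[r^2/2,r^2]$ chosen in Appendix~\ref{app:final} to the samples, and let $\xi_b$ be the Pitman estimate from block $b$.
\item Otherwise, compute an initial estimate $\lambda_1$ from $\lfloor\eps n\rfloor$ spare samples. Let $\xi_b$ be $M^{1/2}$ times the estimate of Proposition~\ref{prop:hinted} on block $b$, with the hint simulated by Lemma~\ref{lem:poisson}.
\item Combine $\xi_1,\dots,\xi_N$ by Lemma~\ref{lem:combine} into an estimate of $M^{1/2}\lambda$.
\end{enumerate}
\end{minipage}}
\end{center}

\section{Removing a Gaussian hint}\label{sec:hint}

We now prove Theorem~\ref{thm:hint}. Take two independent batches of samples. The error of the combined Pitman estimator is a conditional covariance between the errors of the two batches. We split each of these errors into increments along a dyadic sequence of hint precisions. An increment at precision $T$ is a function of a weak observation of $\lambda$, and is also nearly subgaussian at a scale much smaller than $1/T$. These two facts make increments from different batches nearly uncorrelated.

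The number of relevant scales grows with $d$. So the bound at each scale must be charged to quantities that telescope, which is the point of the next two lemmas.

Let $\mu(t)$ be the MMSE of $Y$ given $Y+G/\sqrt t$.

\begin{lemma}\label{lem:clean}
Let $n\ge m\ge K\ge1$, $0<T\le m/K^{3/2}$ and $t=KT/m$. The Pitman error from $n$ samples can be written as $g_T=V+e$, where $V$ and $e$ are functions of the noise in the samples and hints, $V$ is $\frac8{KT}$-subgaussian, and
\[
\E|e|^2\le2(K/m)^2\big(\mu(t)-\mu(2t)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pitman} it suffices to find an equivariant estimator whose error has this form with a $\frac2{KT}$-subgaussian $V$.

Let $W=Y+G/\sqrt t$ and $D(W)=\E[Y\mid W]$. Expand $D(y+G/\sqrt t)=\sum_{l\ge0}D_l(y,G)$ by Hermite degree in $G$, and write the first two terms as $D_0(y)$ and $\Gamma(y)G$. Put $\rho^2=t/T=K/m$ and $Z_T=\lambda-G_0/\sqrt T$. With independent standard Gaussians $G_i$, we can form
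\[
W_i=X_i-Z_T+\sqrt{(1-\rho^2)/t}\;G_i=Y_i+\big(\rho G_0+\sqrt{1-\rho^2}\,G_i\big)/\sqrt t .
\]
Our estimator is $\frac1m\sum_{i\le m}(X_i-D(W_i))$, averaged over $G_1,\dots,G_m$. With $\bar\Gamma=\E\Gamma(Y)$, its error is
\[
\underbrace{\frac1m\sum_i\big(Y_i-D_0(Y_i)\big)-\rho\bar\Gamma G_0}_{V}
\;\underbrace{-\;\frac\rho m\sum_i\big(\Gamma(Y_i)-\bar\Gamma\big)G_0-\frac1m\sum_i\sum_{l\ge2}\rho^lD_l(Y_i,G_0)}_{e}.
\]

We have $Y-D_0(Y)=\E[\E[G\mid W]\mid Y]/\sqrt t$, so the first sum in $V$ is subgaussian with parameter $\frac1{mt}=\frac1{KT}$. Also
\[
\bar\Gamma=\sqrt t\,\E[D(W)(W-Y)^\top]=\sqrt t\,\big(\Sigma-\Cov D(W)\big),
\]
so $\|\bar\Gamma\|\le\sqrt t$. Since $t\le K^{-1/2}$, the vector $\rho\bar\Gamma G_0$ is subgaussian with parameter $\rho^2t=t^2/T\le\frac1{KT}$. The two parts of $V$ are independent, so $V$ is $\frac2{KT}$-subgaussian.

Different Hermite degrees are orthogonal, and $\rho^2/m\le\rho^4$. Therefore
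\[
\E|e|^2\le\rho^4\,\E|D(W)-D_0(Y)|^2=\tfrac12\rho^4\,\E|D(W)-D(W')|^2,
\]
where $W'$ is a second noisy copy of the same $Y$. Both $D(W)$ and $D(W')$ are at squared $L^2$ distance $\mu(t)-\mu(2t)$ from $\E[Y\mid W,W']$. The triangle inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:info}
Let $\theta,Q,\cR$ be jointly distributed, with $\theta\in L^2$, and with $Q$ being $s$-subgaussian and independent of $\cR$. Let $Z'_\tau=\theta+B'_\tau/\tau$ for an independent Brownian motion $B'$. Let $v(\tau)$ be the MMSE of $\theta$ given $(\cR,Z'_\tau)$, and put $\bar v(T)=\frac1T\int_0^Tv$. If $sT\le1$, then
\[
\big\|\E[Q\mid\cR,Z'_T]\big\|_{L^2}^2\le2sT\big(\E|Q|^2+\bar v(T)-v(2/s)\big).
\]
\end{lemma}

\begin{proof}
Let $\tilde Q=Q+\sqrt s\,G$. It is $2s$-subgaussian and independent of $\cR$. By the Donsker--Varadhan inequality, a law at divergence $\mathrm{KL}$ from that of $\tilde Q$ has a mean of squared norm at most $4s\,\mathrm{KL}$. Hence
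\begin{equation}\label{eq:dv}
\big\|\E[Q\mid\cR,Z'_T]\big\|_{L^2}^2\le4s\,I(\tilde Q;Z'_T\mid\cR).
\end{equation}
Let $\tilde v\le v$ be the MMSE when $\tilde Q$ is also given. The chain rule and the I-MMSE relation~\cite{GSV05} give, for every $\tau$,
\[
I(\tilde Q;Z'_\tau\mid\cR)=I(\theta;Z'_\tau\mid\cR)-I(\theta;Z'_\tau\mid\cR,\tilde Q)=\frac12\int_0^\tau(v-\tilde v).
\]
The left side is at most $I(\tilde Q;Q)\le\E|Q|^2/(2s)$. Taking $\tau=2/s$, we find a point of $[1/s,2/s]$ at which $v-\tilde v\le\E|Q|^2$. By monotonicity, $\tilde v\ge v(2/s)-\E|Q|^2$ on $[0,T]$. So $I(\tilde Q;Z'_T\mid\cR)\le\frac T2(\bar v(T)-v(2/s)+\E|Q|^2)$, which we substitute in \eqref{eq:dv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hint}]
Let $\sA$ and $\sB$ be independent batches of $n$ and $m$ samples, each with its own independent hint process. Let $\cR^\sA$ be the residuals within $\sA$, and $\cR$ those of the union of the batches. No hints are included in either. Define
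\[
\cov{P,Q}=\E\big\langle P-\E[P\mid\cR],\,Q-\E[Q\mid\cR]\big\rangle .
\]

\paragraph{Splitting into scales.}
Let $T_j=2^{-j}m/K^{3/2}$. In each batch define $\Delta_0=g_{T_0}$ and, for $j\ge1$,
\[
\Delta_j=g_{T_j}-g_{T_{j-1}}=\E[g_{T_j}\mid\F_{T_{j-1}}].
\]
These are centered and orthogonal, and they sum to the error $g_0$ without a hint. Since $v_n(0)\le v_m(0)$, we have $\sum_j\E|\Delta_j|^2\le v_m(0)$ in both batches.

Applying \eqref{eq:pitman} with the hint itself as the estimator shows that $\Delta_j$ is $4/T_j$-subgaussian. By Lemma~\ref{lem:clean}, also $\Delta_j=V_j+e_j$, where $V_j$ is $8/(KT_j)$-subgaussian. The bounds on the $e_j$ telescope:
\[
\sum_j\E|e_j|^2\le\mathcal E:=2K^2\Tr\Sigma/m^2 .
\]

By \eqref{eq:pitman}, both $g_0^\sA-\E[g_0^\sA\mid\cR]$ and $g_0^\sB-\E[g_0^\sB\mid\cR]$ equal the Pitman error of the union. Thus
\[
v_{n+m}(0)=\cov{\Delta_0^\sA,g_0^\sB}+\sum_{j\ge1,\,k\ge0}\cov{\Delta_j^\sA,\Delta_k^\sB}.
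\]
The first term is at most $\sqrt{v_n(T_0)v_{n+m}(0)}\le\frac12(v_n(T_0)+v_{n+m}(0))$. It remains to show that the double sum is absolutely bounded by $O(K^{-1/3}v_m(0)+K^3\Tr\Sigma/m^2)$. We treat the terms with $k\le j$. The terms with $k>j$ are bounded in the same way after exchanging the batches.

\paragraph{Passing to a replica.}
Let $\theta=-Y_1^\sA$. Draw $\theta'$ from the law of $\theta$ given $\cR$, conditionally independently of everything else, and let $Z'_\tau=\theta'+B'_\tau/\tau$ for a fresh Brownian motion $B'$. For $j\ge1$, the increment $\Delta_j^\sA$ is a function of $\cR^\sA$ and $(\theta+B^\sA_\tau/\tau)_{\tau\le T_{j-1}}$. Let $\Delta'_j$ be the same function of $\cR^\sA$ and $(Z'_\tau)_{\tau\le T_{j-1}}$.

Then $\Delta_j'$ has the law of $\Delta_j^\sA$, and $\E[\Delta'_j\mid\cR,\Delta_k^\sB]=\E[\Delta_j^\sA\mid\cR]$. Also $\E\ip{\Delta_j^\sA,\Delta_k^\sB}=0$ by independence. Hence
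\begin{equation}\label{eq:replica}
\big|\cov{\Delta_j^\sA,\Delta_k^\sB}\big|=\big|\E\ip{\Delta'_j,\Delta_k^\sB}\big|\le\|\Delta_j^\sA\|_{L^2}\,b_{jk},
\qquad b_{jk}=\big\|\E[\Delta_k^\sB\mid\cR^\sA,Z'_{T_{j-1}}]\big\|_{L^2}.
\end{equation}
The noise of batch $\sB$ is independent of $\cR^\sA$, and $(\theta',\cR^\sA)$ has the law of $(\theta,\cR^\sA)$. So Lemma~\ref{lem:info} applies to $b_{jk}$ with $v=v_n$ and $T=T_{j-1}$.

\paragraph{Summing along a diagonal.}
For any non-increasing $v\ge0$ we have $\bar v(T_j)\le\sum_{l\ge1}2^{-l}v(T_{j+l})$. Telescoping then gives, for $x\ge1$,
\begin{equation}\label{eq:tele}
\sum_j\big(\bar v(T_j)-v(xT_j)\big)\le(3+\log_2x)\,v(0).
\end{equation}
Fix $h=j-k\ge0$ and let $b_h^2=\sum_jb_{j,j-h}^2$.

For $h\ge3$, apply Lemma~\ref{lem:info} with $Q=\Delta_k^\sB$ and $s=4/T_k$, so that $sT=2^{3-h}$. With \eqref{eq:tele} this gives
\begin{equation}\label{eq:far}
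b_h^2\lesssim h2^{-h}v_m(0).
\end{equation}
For any $h\ge0$, apply it instead with $Q=V_k^\sB$ and $s=8/(KT_k)$, so that $sT=2^{4-h}/K\le1$. The conditional expectation of $e_k^\sB$ has norm at most $\|e_k^\sB\|_{L^2}$, and $\E|V_k|^2\le2\E|\Delta_k|^2+2\E|e_k|^2$. This gives
\begin{equation}\label{eq:near}
b_h^2\lesssim\mathcal E+\frac{h+\log K}{2^hK}\,v_m(0).
\end{equation}

\paragraph{Final bound.}
By \eqref{eq:replica} and Cauchy--Schwarz, diagonal $h$ contributes at most $\sqrt{v_m(0)}\,b_h$. Use \eqref{eq:near} for $h\le2\log_2K$ and \eqref{eq:far} for larger $h$. The total is at most a constant times
\[
\log K\sqrt{v_m(0)\mathcal E}+v_m(0)\sqrt{\frac{\log K}K}\lesssim K^{-1/3}v_m(0)+K\mathcal E .\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}

In Euclidean norm, the smoothed Fisher information rate is attainable from a number of samples that does not depend on the dimension and is within a factor $\kappa^\alpha$ of optimal. For general quadratic losses, some dependence on the dimension is unavoidable.

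Three questions remain. We have not determined the exact dependence on $\kappa$, and in particular whether $\kappa^\alpha$ can be replaced by a logarithm. For general $M$, our bounds on the dependence on $d$ are $\log d/\log\log d$ and $d^{(1+\alpha)/2}$, which are far apart. Finally, it would be useful to know for which $f$ the guarantee of Theorem~\ref{thm:main} can be achieved in polynomial time.

\appendix
\section{Complete analysis of the upper bounds}\label{app:upper}

Appendix~\ref{app:hinted} constructs the estimator that uses a hint, and Appendix~\ref{app:mse} deduces Theorem~\ref{thm:mse}. Appendix~\ref{app:poisson} shows how to simulate a hint. Appendix~\ref{app:blocks} passes to high probability, and Appendix~\ref{app:final} analyzes Algorithm~1.

\subsection{Estimation with a hint}\label{app:hinted}

Define $a_u(y)=-\I[u]^{-1}\E\psi_u(y+\sqrt u\,G)$. Then $a_u(Y)$ is centered and has covariance at most $\I[u]^{-1}$. The next lemma uses $p$ moderately good estimates to build a better one.

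\begin{lemma}\label{lem:step}
Let $p\ge2$, $\Lambda\ge2$ and $0<\Lambda s<u$. Suppose we have $p$ independent unbiased equivariant estimates $\hat\lambda_1,\dots,\hat\lambda_p$ with common covariance $V$, where $V\preceq sI$ and $V\preceq\tau\,\I[u-\Lambda s]^{-1}$. With $k$ further samples and a further hint of precision $1/s$, there is an equivariant estimator with error $\frac1k\sum_ia_u(Y_i)+e$, where $\E[e\mid Y_1,\dots,Y_k]=0$ and
\[
\Cov(e)\preceq\Big(\frac1{\Lambda k}+\frac{2\tau}\Lambda+\Lambda^{-p}\Big)\I[u]^{-1}.
\]
\end{lemma}

\begin{proof}
Write $J=\I[u]$. For $0\le w\le u$ put $\psi^{(w)}(x)=\E\psi_u(x+\sqrt{u-w}\,G)$ and $\Phi_w(z)=\E\psi^{(w)}(Y+z)$. Let $H_l^w(z)=\E(z+\mathrm i\sqrt w\,G)^{\otimes l}$ be the Hermite tensors. Under $z\sim\cN(0,wI)$ they are orthogonal, and $\E\ip{c,H_l^w(z)}^2=l!\,w^l|c|^2$ for symmetric $c$. Averaging $H^u_l$ over Gaussian noise of variance $u-w$ gives $H^w_l$. So
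\[
\Phi_w(z)=\sum_l\ip{c_l,H_l^w(z)}
\]
with known vector-valued symmetric tensors $c_l$ that do not depend on $w$. Here $c_0=0$ and $c_1=-J$.

Write the hint as $Z=\lambda-z$, and let $\xi_i=\hat\lambda_i-\lambda$. Put $\varphi_l=\ip{c_l,H_l^s(z)}$. For $2\le l\le p$ we can compute
\[
\hat\varphi_l=\E_G\Big\langle c_l,\bigotimes_{i\le l}\big(\hat\lambda_i-Z+\mathrm i\sqrt s\,G\big)\Big\rangle
=\sum_{U\subseteq[l]}\Big\langle c_l,\bigotimes_{i\in U}\xi_i\otimes H^s_{l-|U|}(z)\Big\rangle .
\]
Our estimator is $Z-J^{-1}\big(\frac1k\sum_i\psi^{(s)}(X_i-Z)-\sum_{l=2}^p\hat\varphi_l\big)$. Its error is $\frac1k\sum_ia_u(Y_i)-J^{-1}(e_1+e_2+e_3)$, where
\[
e_1=\frac1k\sum_i\big(\psi^{(s)}(Y_i+z)-\psi^{(0)}(Y_i)-\Phi_s(z)\big),\qquad e_2=\sum_{l>p}\varphi_l,\qquad e_3=\sum_{l=2}^p(\varphi_l-\hat\varphi_l).
\]
These are mutually uncorrelated and centered given the $Y_i$. We bound their variances in a direction $y$, writing $c_l^y$ for the $y$-component of $c_l$ and using $\E\ip{y,\psi_u(W)}^2=y^\top Jy$.

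Given $z$, the summands of $e_1$ are i.i.d.\ and centered. Given $Y$, averaging out all but $s$ of the noise variance $u$ multiplies the variance of Hermite degree $l$ by $(s/u)^l$. Hence $\E\ip{y,e_1}^2\le\frac s{uk}y^\top Jy\le\frac1{\Lambda k}y^\top Jy$.

Next, $\sum_ll!\,u^l|c_l^y|^2\le y^\top Jy$ by Jensen's inequality. So $\E\ip{y,e_2}^2\le\Lambda^{-p}y^\top Jy$.

The terms of $e_3$, indexed by $l$ and nonempty $U$, are orthogonal. Let $n_l$ be the squared norm of $c_l^y$ after applying $V^{1/2}$ to one index. Since $V\preceq sI$, each term of degree $l$ has variance at most $l!\,s^{l-1}n_l$. For $w=\Lambda s$ and $z'\sim\cN(0,wI)$,
\[
\E\big|\nabla\ip{y,\Phi_w}(z')\big|_V^2=\sum_{l\ge1}l\cdot l!\,w^{l-1}n_l .
\]
As $2^l\le\frac2\Lambda\, l\Lambda^{l-1}$ for $l\ge2$, it follows that
\[
\E\ip{y,e_3}^2\le\sum_{l\ge2}2^l\,l!\,s^{l-1}n_l\le\frac2\Lambda\,\E\big|\nabla\ip{y,\Phi_w}(z')\big|_V^2 .
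\]
Let $W'=Y+\sqrt{u-w}\,G$. Differentiating the density of $W'+z'$ gives
\[
\nabla\ip{y,\Phi_w}(z')=-\E_{W'}\big[\ip{y,\psi_u(W'+z')}\,\psi_{u-w}(W')\big].
\]
By Cauchy--Schwarz, its squared $V$-norm is at most $\|V^{1/2}\I[u-w]V^{1/2}\|\cdot\E_{W'}\ip{y,\psi_u(W'+z')}^2$. The first factor is at most $\tau$, and the second averages to $y^\top Jy$. So $\E\ip{y,e_3}^2\le\frac{2\tau}\Lambda y^\top Jy$. Replacing $y$ by $J^{-1}y$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:hinted}
For each $\beta\in(0,\frac12)$ there is $C_\beta$ such that the following holds for $k\ge C_\beta$. From $k$ samples and a hint of precision at least $C_\beta\kappa k^{2\beta}$, a randomized equivariant estimator achieves error $\frac1k\sum_ia_{r^2}(Y_i)+e$, where $\E e=0$ and $\Cov(e)\preceq C_\beta k^{-1-\beta}\I_r^{-1}$.
\end{proposition}

\begin{proof}
Let $\Lambda=k^{2\beta}\ge4$, $p=\lceil1/\beta\rceil$, $k'=\lceil k^{1-\beta}\rceil$, $s=r^2/(2p\Lambda)$ and $u_j=r^2(p+j)/(2p)$. Thus $u_j-\Lambda s=u_{j-1}$ and $u_p=r^2$. We construct level-$j$ estimates with covariance $V_j\preceq sI$ and $V_j\preceq\tau_j\I[u_j]^{-1}$.

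A level-$0$ estimate is a hint of precision $1/s$. By \eqref{eq:fisher} we may take $\tau_0=1$. For $1\le j<p$, a level-$j$ estimate is the Pitman estimate from the data of $p$ independent level-$(j-1)$ estimates, together with $k'$ new samples and a new hint of precision $1/s$. It is at least as good as that hint, and at least as good as the estimator of Lemma~\ref{lem:step}. So we may take $\tau_j=2/k'+2\tau_{j-1}/\Lambda+\Lambda^{-p}$, which gives
\[
\tau_{p-1}\le4/k'+2\Lambda^{-p}+(2/\Lambda)^{p-1}.
\]
Now apply Lemma~\ref{lem:step} with $u=r^2$, $p$ estimates of level $p-1$, and all $k_1$ remaining samples.

The recursion has at most $p^{p+1}$ nodes. So the total hint precision is $O_\beta(\kappa k^{2\beta})$, and $k_1=k-O_\beta(k^{1-\beta})$. Since $\Lambda^p\ge k^2$, the remainder has covariance $O_\beta(k^{-1-\beta})\I_r^{-1}$. Replacing the average of $a_{r^2}$ over $k_1$ samples by its average over all $k$ adds a term of covariance at most $(1/k_1-1/k)\I_r^{-1}$, which has the same order.
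\end{proof}

\subsection{Mean squared error}\label{app:mse}

\begin{proof}[Proof of Theorem~\ref{thm:mse}]
Let $\gamma=\alpha/(1+\alpha)$, so that $\kappa\le n^{1-\gamma}$. Constants below depend only on $\gamma$, and $n$ is large. Put
\[
\mathcal T=\Tr\I_r^{-1},\qquad K=n^{\gamma/6},\qquad m_i=2^i\lceil n^{1-\gamma/36}\rceil,\qquad j=\lceil18/\gamma\rceil .
\]
Take $\beta=\gamma/8$ in Proposition~\ref{prop:hinted}. For $m_0\le k\le n$, the precision it requires is $O(n^{1-3\gamma/4})$, which is less than $m_0/K^{3/2}$. Hence
\[
v_k(m_0/K^{3/2})\le\big(1+O(k^{-\gamma/16})\big)\mathcal T/k .
\]
Moreover $\Tr\Sigma\le\kappa\mathcal T$, so $K^3\Tr\Sigma/m_0^2\le n^{-1-4\gamma/9}\mathcal T$.

Theorem~\ref{thm:hint} with two batches of size $m_i$, for $i<j$, now gives
\[
v_{m_{i+1}}(0)\le O(\mathcal T/m_0)+O(K^{-1/3})\,v_{m_i}(0).
\]
The sample mean shows that $v_{m_0}(0)\le n\mathcal T/m_0$. Since $K^{-j/3}\le1/n$, iterating yields $v_{m_j}(0)=O(\mathcal T/m_0)$. A last application of Theorem~\ref{thm:hint}, with batch sizes $n-m_j$ and $m_j$, gives
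\[
v_n(0)\le\big(1+O(n^{-\gamma/16})\big)\frac{\mathcal T}{n-m_j}+O\Big(\frac{\mathcal T}{K^{1/3}m_0}\Big)+O(n^{-1-4\gamma/9}\mathcal T)=\big(1+O(n^{-\gamma/36})\big)\frac{\mathcal T}n .\qedhere
\]
\end{proof}

\subsection{Simulating a hint}\label{app:poisson}

\begin{lemma}\label{lem:poisson}
Let $\lambda_1\in\R^d$ and $m,T>0$ satisfy $1+|\lambda_1-\lambda|^2\le m/T$. Let $Z\sim\cN(\lambda,I/T)$, and let $\nu\sim\mathrm{Poisson}(m)$ be independent of the samples. For a real function $h$ with $\E h(Z)^2<\infty$, put $\phi(x)=\E h(x+G/\sqrt T)$ and
\[
\hat h=\Big[\prod_{i\le\nu}\Big(1+\frac{\ip{X_i-\lambda_1,\nabla}}m\Big)\phi\Big](\lambda_1).
\]
Then $\E\hat h=\E h(Z)$ and $\E\hat h^2\le\E h(Z)^2$. The map $h\mapsto\hat h$ is linear, preserves constants, and does not depend on $\lambda$.
\end{lemma}

\begin{proof}
Translate so that $\lambda_1=0$, and let $\Omega=\E XX^\top\preceq(m/T)I$. For $h_b(z)=e^{\ip{b,z}-|b|^2/2T}$ we have $\hat h_b=\prod_{i\le\nu}(1+\ip{b,X_i}/m)$. The Poisson generating function gives $\E\hat h_b=e^{\ip{b,\lambda}}=\E h_b(Z)$ and
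\[
\E h_b(Z)h_{b'}(Z)-\E\hat h_b\hat h_{b'}=e^{\ip{b+b',\lambda}}\big(e^{\ip{b,b'}/T}-e^{b^\top\Omega b'/m}\big).
\]
This kernel is positive semidefinite, because $(\Omega/m)^{\otimes l}\preceq(I/T)^{\otimes l}$ for every $l$. So both claims hold on the span of the $h_b$, which is dense in $L^2(\cN(\lambda,I/T))$.

For fixed data, $\hat h$ is the integral of $h$ against a polynomial times a Gaussian density of covariance $I/T$. It is therefore continuous in $h$ on this $L^2$ space, and both claims extend by approximation.
\end{proof}

\subsection{From covariance to high probability}\label{app:blocks}

In this subsection $a_1,a_2,\dots$ are i.i.d.\ centered vectors with
\begin{equation}\label{eq:score}
\Cov(a_i)\preceq A,\qquad\log\E e^{\ip{\theta,a_i}}\le2\kappa\,\theta^\top A\theta\quad\text{for all }\theta,
\end{equation}
and $\eps$ is below a small absolute constant.

For $r^2/2\le u\le r^2$, condition \eqref{eq:score} holds for $M^{1/2}\I[u]^{-1}\psi_u(W)$, for its negative, and for their conditional expectations. Indeed, by \eqref{eq:fisher}, $\I[u]^{-1}\psi_u(W)$ has covariance $\I[u]^{-1}\preceq\I_r^{-1}$. It is also a conditional expectation of a Gaussian with covariance $\I[u]^{-2}/u\preceq4\kappa\I_r^{-1}$.

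\begin{lemma}\label{lem:conc}
Let $x>0$ and $n\ge C_\eps\kappa\log^2(2\kappa)\,x$. For each $n'\le n$, with probability at least $1-e^{-x}$,
\[
\Big|\sum_{i\le n'}a_i\Big|\le(1+2\eps)\Big(\sqrt{n\Tr A}+\sqrt{2n\|A\|x}\Big).
\]
\end{lemma}

\begin{proof}
Set
\[
b=\min\Big(\sqrt{\frac{2x}{n\|A\|}},\ \frac x{\eps\sqrt{n\Tr A}}\Big),\qquad\omega=\frac b{\sqrt{n\Tr A}},\qquad q=b^2\|A\|+\omega\Tr A\le\frac{3x}{\eps n}.
\]
For a unit vector $y$, let $\theta\sim\cN(by,\omega I)$ and $\zeta=\ip{\theta,a_1}$. Then $\E\zeta=0$ and $\E\zeta^2\le q$. By \eqref{eq:score} and Gaussian moment bounds, $(\E|\zeta|^l)^{1/l}\le Cl\sqrt{\kappa q}$ for all $l\ge1$. Splitting at $|\zeta|=\eps/4$, we get
\[
\E_\theta\log\E_{a_1}e^\zeta\le\E(e^\zeta-1-\zeta)\le\tfrac12e^{\eps/4}q+C\kappa q\,e^{-c\eps/\sqrt{\kappa q}}\le\tfrac12(1+\eps)q,
\]
by the assumption on $n$.

The function $\exp\sum_{i\le n'}(\ip{\theta,a_i}-\log\E e^{\ip{\theta,a_i}})$ has mean $1$ for every fixed $\theta$. By Markov's inequality, its integral against $\cN(0,\omega I)$ is at most $e^x$ with probability at least $1-e^{-x}$. On that event, the Donsker--Varadhan inequality gives, for all unit $y$,
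\[
b\Big\langle y,\sum_{i\le n'}a_i\Big\rangle\le\tfrac12(1+\eps)nq+\frac{b^2}{2\omega}+x .
\]
Dividing by $b$ and substituting the parameters proves the lemma.
\end{proof}

\begin{lemma}\label{lem:combine}
Let $N=\lceil L/\eps^3\rceil$, $k\ge C_\eps\kappa\log^2(2\kappa)$ and $\varrho=\sqrt{\Tr A/(Nk)}+\sqrt{2\|A\|L/(Nk)}$. Suppose we observe $\xi_b=\mu+\bar a_b+e_b$ for $b\le N$. Assume that the pairs $(\bar a_b,e_b)$ are i.i.d., that $\bar a_b$ averages $k$ vectors satisfying \eqref{eq:score}, and that $e_b$ is centered with covariance $E$, where
\begin{equation}\label{eq:rem}
\Tr E+L\|E\|\le\eps^2(\Tr A+L\|A\|)/k .
\end{equation}
Then we can estimate $\mu$ to within $(1+O(\eps))\varrho$ with probability at least $1-3\delta/4$.
\end{lemma}

\begin{proof}
Let $\tau=\eps N\varrho/L\ge\varrho/\eps^2$, and let $\chi$ clip a real number to $[-\tau,\tau]$. For each unit $y$, let $\hat\mu(y)$ be the midpoint of the set of roots $t$ of $\sum_b\chi(\ip{y,\xi_b}-t)$. We output a minimizer over $x$ of $\sup_y|\hat\mu(y)-\ip{y,x}|$. Constants in this proof are absolute.

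\emph{The remainders.} Let $\phi$ be $1$-Lipschitz with $\phi(0)=0$ and $|\phi|\le\tau$. Symmetrization, contraction and Bousquet's inequality \cite[Chapters 11 and 12]{BLM13} give, with probability at least $1-\delta/12$,
\[
\sup_{|y|=1}\Big|\sum_b\big(\phi(\ip{y,e_b})-\E\phi(\ip{y,e_b})\big)\Big|\lesssim\sqrt{N\Tr E}+\sqrt{N\|E\|L}+\tau L\lesssim\tau L .
\]
Apply this to $\chi$ and to $x\mapsto\min((|x|-\tau/4)_+,\tau/4)$. In both cases the expectation of the sum has absolute value at most $N\|E\|/\tau\le\tau L$. So for every unit $y$ we have $|\sum_b\chi(\ip{y,e_b})|=O(\tau L)$, and only $O(L)$ blocks have $|\ip{y,e_b}|>\tau/2$.

\emph{The scores.} Let $\bar a=\frac1N\sum_b\bar a_b$. By Lemma~\ref{lem:conc}, $|\bar a|\le(1+2\eps)\varrho$ with probability at least $1-\delta/2$. There are $e^{O(L\log(1/\eps))}$ sets $S$ of at most $\lceil L\rceil$ blocks. Apply Lemma~\ref{lem:conc} to each, with $n=\lceil L\rceil k$ and $x=O(L\log(1/\eps))$. With probability at least $1-\delta/12$, all of them satisfy
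\[
\Big|\sum_{b\in S}\bar a_b\Big|\le O\Big(\sqrt{\eps^3\log(1/\eps)}\Big)N\varrho\le\tau L/16 .
\]
Separating signs, we see that for every unit $y$ fewer than $2\lceil L\rceil$ blocks have $|\ip{y,\bar a_b}|>\tau/4$. We also see that the sum of $|\ip{y,\bar a_b}|$ over any $O(L)$ blocks is $O(\tau L)$.

\emph{Conclusion.} Fix a unit $y$ and $|t|\le3\varrho\le\tau/4$. The difference
\[
\chi(\ip{y,\bar a_b+e_b}-t)-\chi(\ip{y,e_b})-(\ip{y,\bar a_b}-t)
\]
vanishes outside the $O(L)$ exceptional blocks above, and is always at most $|\ip{y,\bar a_b}|+|t|$ in absolute value. Therefore
\[
\frac1N\sum_b\chi(\ip{y,\xi_b-\mu}-t)=\ip{y,\bar a}-t+O(\eps\varrho).
\]
The left side is monotone in $t$, so $\hat\mu(y)=\ip{y,\mu+\bar a}+O(\eps\varrho)$ uniformly in $y$. The output is thus within $O(\eps\varrho)$ of $\mu+\bar a$.
\end{proof}

\subsection{The global estimator}\label{app:final}

Take $\eps$ to be a small constant multiple of $\eta$, and $N,k$ as in Algorithm~1. Then $Nk\ge(1-3\eps)n$, so the bound $(1+O(\eps))\varrho$ of Lemma~\ref{lem:combine} implies the stated error bounds. In both theorems, $k$ is at least a large constant times $\kappa^{1+\alpha}$, as that lemma requires. It remains to verify \eqref{eq:rem}.

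\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\kappa_*=\kappa+\sqrt{\kappa\Tr\Sigma/L}$ and $2\beta=\alpha/(1+\alpha)$. Then $k^{1-2\beta}/\kappa_*$ is as large a constant as we wish.

From $n'\gtrsim L$ samples, the estimator of~\cite{LM19} has squared error $O((\Tr\Sigma+\|\Sigma\|L)/n')$ with probability at least $1-\delta/8$. Using $\lfloor\eps n\rfloor$ spare samples, we therefore obtain $\lambda_1$ with $|\lambda_1-\lambda|^2=O_\eps(1+\Tr\Sigma/(kL))$. Condition on such a $\lambda_1$. Let $T=C_\beta\kappa k^{2\beta}$ and $m=\eps n/(2N)\ge\eps k/2$. Then
\[
T(1+|\lambda_1-\lambda|^2)=O_{\eps,\beta}\big(\kappa_*k^{2\beta}+\kappa_*^2k^{2\beta-1}\big)\le m,
\]
so Lemma~\ref{lem:poisson} applies.

For block $b$, fix its samples and auxiliary randomness, and view the estimator of Proposition~\ref{prop:hinted} as a function $h$ of the hint. Let $\xi_b=M^{1/2}\hat h$, where $\hat h$ is formed coordinatewise from a fresh Poisson number of samples. The Poisson counts have total mean $\eps n/2$, so they exceed the $\eps n$ samples still available with probability at most $\delta/8$.

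The average of $a_{r^2}(Y_i)$ over the block does not depend on the hint. Apply Lemma~\ref{lem:poisson} to the linear functionals of $h$ minus $\lambda$ minus this average. We find that $\xi_b=M^{1/2}\lambda+\bar a_b+e_b$, where $\bar a_b$ averages the vectors $M^{1/2}a_{r^2}(Y_i)$, $\E e_b=0$, and $\Cov(e_b)\preceq C_\beta k^{-1-\beta}A$. This gives \eqref{eq:rem}. Lemma~\ref{lem:combine} estimates $M^{1/2}\lambda$, and applying the pseudoinverse of $M^{1/2}$ gives $\hat\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d<6\kappa L/\eps^2$, then $\kappa_*=O_\eps(\kappa)$ and Theorem~\ref{thm:general} applies with $M=I$. So assume $d\ge6\kappa L/\eps^2$, which implies that $\mathcal T=\Tr\I_r^{-1}\ge6L/\eps^2$.

Divide $[r^2/2,r^2]$ into $q=\lceil3/\eps^2\rceil$ equal intervals. On one of them, say $[u,u']$, we have $\Tr\I[u']^{-1}-\Tr\I[u]^{-1}\le\mathcal T/q$. Add $\cN(0,uI)$ noise to every sample, and let $W_i$ be the total noise in sample $i$. Let $g$ be the error of the Pitman estimator for $f*\cN(0,uI)$ on one block.

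Apply Theorem~\ref{thm:mse} to this distribution with smoothing variance $u'-u$. The relevant ratio is at most $4q\kappa$, so
\[
\Tr\Cov(g)\le\big(1+O(k^{-c})\big)\Tr\I[u']^{-1}/k .
\]
Comparison with the sample mean also gives $\Cov(g)\preceq(2/k)I$.

Let $\bar a=-\frac1k\sum_i\I[u]^{-1}\psi_u(W_i)$ and $e=g-\bar a$. Equivariance gives $\E g(W_1+t,\dots,W_k+t)=t$. The likelihood ratio of a Gaussian-smoothed law is differentiable in $L^2$, so differentiating at $t=0$ yields $\E[g\sum_i\psi_u(W_i)^\top]=-I$. It follows that $\Cov(e)=\Cov(g)-\I[u]^{-1}/k$. Hence
\[
\Tr\Cov(e)+L\|\Cov(e)\|\le\big(O(k^{-c})+1/q\big)\frac{\mathcal T}k+\frac{2L}k\le\frac{\eps^2\mathcal T}k .
\]
This is \eqref{eq:rem}, and Lemma~\ref{lem:combine} completes the proof.
\end{proof}

For $M\succ0$ with least eigenvalue $m_*$, apply Theorem~\ref{thm:main} to $M^{1/2}Y$ with smoothing variance $m_*r^2$. Since $m_*r^2I\preceq r^2M$, the resulting inverse Fisher information is at most $A$. This proves the extension stated in the introduction.

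\section{Lower bounds}

Let $\mathrm{BC}(P,Q)=\int\sqrt{dP\,dQ}$. Every test between $P$ and $Q$ errs with probability at least $\mathrm{BC}(P,Q)^2/4$ under one of them. Both constructions use the density $g(x)=\cos^2(\pi x/2)$ on $[-1,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $p=F^2r^2$, and let $f$ be the mixture of $g$, with weight $1-p$, and a point mass at $3$, with weight $p$. For small $r$ its variance lies in $[0.1,1]$.

Put $W=Y+rG$ and $\phi=r^{-1}(W-3)\mathbf 1_{W>2}$. By \eqref{eq:fisher}, $r^2\I_r=\E\,\E[G\mid W]^2\ge\E[2G\phi-\phi^2]$. The point mass contributes at least $0.9p$ to the right side. On the continuous part, $W>2$ forces $G>1/r$ and $|\phi|\le5G$, so that part contributes $o(r^2)$ in absolute value. Hence $\I_r\ge F^2/2$.

Since $\int((\sqrt g)')^2=\pi^2/4$, the coefficient between $f$ and its shift by $t$ is at least $(1-p)(1-\pi^2t^2/8)$. Take $t^2=L/(20n)$, which is $O(p)$. With $n$ samples, the testing error is at least
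\[
\tfrac14\exp(-4pn-\pi^2nt^2/2)\ge\tfrac14e^{-L/2}>\delta .
\]
So every estimator has error at least $t/2\ge\frac F{13}\sqrt{L/(n\I_r)}$ with probability more than $\delta$, at $\lambda=0$ or at $\lambda=t$.
\end{proof}

In the second construction, many coordinates together determine the grid on which the first coordinate lies. They can all be decoded through Gaussian noise. But with constant probability, one of them takes its rare value in all $n$ samples, and this looks like a shift.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Index the coordinates by $0,1,\dots,d'$, where $d'=n^{2n}$, and let $p=n^{-2}$ and $t=0.1/\sqrt n$. For $j\ge1$, let coordinate $j$ of $Y$ be $nK_j$, where the $K_j$ are independent Bernoulli$(p)$ variables. Given these, coordinate $0$ takes each value $y\in t\sum_jK_j+\mathbb Z$ with probability $g(y)$. This is a probability distribution because $\sum_{l\in\mathbb Z}g(y+l)=1$ for every $y$. The coordinates $j\ge1$ have covariance $(1-p)I$, and coordinate $0$ is bounded by $1$. So $\frac34\le\|\Sigma\|\le2$.

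\emph{Fisher information.} Given $W=Y+rG$, round each coordinate $j\ge1$ to $\{0,n\}$. Then round coordinate $0$ to the nearest value that is possible given the others. The mean squared error of this estimate of $Y$ is at most
\[
(n^2+4)\,d'e^{-n^2/8r^2}+4e^{-1/8r^2}.
\]
Since $d'\le e^{n^2}$, this is at most $r^2/2$ for all $n\ge2$ once $r$ is below an absolute constant. By \eqref{eq:fisher}, $r^2\I_r=I-r^{-2}\E\Cov(Y\mid W)\succeq I/2$.

\emph{Indistinguishability.} Let $P_0$ be the law of the $n$ samples when $\lambda=0$. Let $P_1$ be their law when $\lambda=te_0+ne_j$, with $j$ uniform in $\{1,\dots,d'\}$. Let $\nu$ count the coordinates $j\ge1$ that equal $n$ in all the samples. Under $P_0$ it is Binomial$(d',1/d')$, because $p^n=1/d'$.

Subtracting $te_0+ne_j$ from a sample with $K_j=1$ leaves coordinate $0$ on the correct grid. So, on the support of $P_0$,
\[
\frac{P_1}{P_0}=\nu\,(1-p)^n\prod_{i\le n}\frac{g(X_{i,0}-t)}{g(X_{i,0})}.
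\]
The function $\sqrt g$ is $\frac\pi2$-Lipschitz, and at most three points of a grid contribute to the next sum. Hence, on any translate of $\mathbb Z$,
\[
\sum_y\sqrt{g(y)g(y-t)}=1-\frac12\sum_y\Big(\sqrt{g(y)}-\sqrt{g(y-t)}\Big)^2\ge1-4t^2 .
\]
Conditioning on the Bernoulli variables, we obtain
\[
\mathrm{BC}(P_0,P_1)\ge P_0(\nu\ge1)\,(1-p)^{n/2}(1-4t^2)^n\ge0.63\cdot0.75\cdot0.96>0.45 .
\]
So every test errs with probability more than $0.05$. An estimate of coordinate $0$ with error less than $t/2=0.05/\sqrt n$ would identify the hypothesis, which proves the claim.
\end{proof}

\end{document}
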